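\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\sc the expansion threshold for $x+yz$ over matrix rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of $n\times n$ matrices over the finite field $\F$.
Xie and Ge showed that $A+AA$ contains a positive proportion of all
matrices once $|A|\gg q^{n^2-(n+1)/6}$. We find the optimal exponent
for $n=3$ and for every $n\ge 12$: the set $A+AA$ contains almost all
matrices as soon as
$$
|A|/q^{n^2-n+2}\to\infty,
$$
while sets of slightly smaller size can have $|A+AA|=o(q^{n^2})$. For
$4\le n\le 11$ we locate the threshold up to a factor $q$. We also
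obtain a sum-product estimate for invertible matrices in the same
range, and prove a conjecture of Mohammadi, Pham and Wang.
\end{abstract}

\section{Introduction}

Write $M_n(\F)$ for the ring of $n\times n$ matrices over the field
with $q$ elements. For $A,B,C\subset M_n(\F)$ put
$$
A+BC=\{a+bc:\ a\in A,\ b\in B,\ c\in C\},
$$
and define $A+B$, $AB$ and $(A+B)C$ similarly. All sets are assumed
nonempty. The constants implied by $\ll$ and $\gg$ are absolute unless
a subscript indicates otherwise.

The polynomial $x+yz$ is called a \emph{moderate expander with
exponent $\kappa$} on $M_n(\F)$ if there is a constant $C(n)$ such
that, for all $q$,
$$
|A|\ge C(n)\,q^{n^2-\kappa}\quad\Longrightarrow\quad |A+AA|\gg_n q^{n^2}.
$$
How large can $\kappa$ be? For $n=2$ and odd $q$, Demiro\u{g}lu
Karabulut, Koh, Pham, Shen and Vinh~\cite{KKPSV} obtained
$\kappa=1/2$. The and Vinh~\cite{TV} obtained $\kappa=1/3$ for all
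$n$. Mohammadi, Pham and Wang~\cite{MPW} proved for $n=2$ that
$|A+BC|\gg q^4$ when $|A||B||C|\gg q^{21/2}$, and the same for
$(A+B)C$ if $C\subset GL_2(\F)$. They conjectured that $21/2$ can be
replaced by $10$. The best bound we know of for general $n$ is that of
Xie and Ge~\cite{XG},
\begin{equation}\label{eq:XG}
|A+BC|\gg_n\min\Bigl\{q^{n^2},\ \frac{|A||B||C|}{q^{2n^2-(n+1)/2}}\Bigr\},
\end{equation}
which gives $\kappa=(n+1)/6$. Ha and Ngo~\cite{HN} extended it to
finite chain rings.

The following construction shows that $\kappa\le n-2$ for $n\ge3$. Let
$G\subset\F^*$ consist of $m$ consecutive powers of a primitive
element. Let $A$ be the set of matrices $a=(a_{ij})$ with
$$
a_{23},\,a_{31}\in G,\qquad a_{2j}=0\quad\text{for } j\ne 2,3.
$$
For $a,b,c\in A$ the $(2,1)$ entry of $a+bc$ is $b_{23}c_{31}$, which
lies in $GG$. Hence
\begin{equation}\label{eq:example}
|A|=(m/q)^2\,q^{n^2-n+2},\qquad |A+AA|\le 2(m/q)\,q^{n^2}.
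\end{equation}

Our main result matches this construction.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $A\subset M_n(\F)$ and $\delta=q^{n^2-n+2}/|A|$. If $n=3$
or $n\ge12$, then
$$
q^{n^2}-|A+AA|\ll \delta^{3/4}q^{n^2}.
$$
For every $n\ge 3$ the same estimate holds with $q\delta$ in place of
$\delta^{3/4}$.
\end{theorem}

Thus the optimal exponent is $\kappa=n-2$ for $n=3$ and all $n\ge12$.
By~\eqref{eq:example}, the threshold $q^{n^2-n+2}$ cannot be lowered
by any factor tending to infinity with $q$. The matrices in $A$ may be
singular, and the theorem also applies when $q$ is fixed and $n$
grows. We do not determine the exact exponent for $n=2$ or for
$4\le n\le11$; in the latter range it lies between $n-3$ and $n-2$.

Xie and Ge also proved that, for $|A|\ge C(n)q^{n^2-1}$,
$$
\max\{|A+A|,|AA|\}\gg_n\min\Bigl\{\frac{|A|^2}{q^{n^2-(n+1)/4}},\
q^{n^2/3}|A|^{2/3}\Bigr\}.
$$
Their hypothesis makes most elements of $A$ invertible. For invertible
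matrices we show that the first term of the minimum can be omitted,
and that the set may be much smaller.

\begin{theorem}\label{thm:sp}
There is an absolute constant $C_0$ with the following property. Let
$n\ge3$ and $A\subset GL_n(\F)$. Suppose that $|A|\ge C_0q^{n^2-n+2}$
if $n=3$ or $n\ge12$, and that $|A|\ge C_0q^{n^2-n+3}$ otherwise. Then
$$
|A+A||AA|^2\gg q^{n^2}|A|^2,
$$
and hence $\max\{|A+A|,|AA|\}\gg q^{n^2/3}|A|^{2/3}$.
\end{theorem}

The stabilizer of a line in $GL_n(\F)$ has $\gg q^{n^2-n+1}$ elements
and grows only by a bounded factor under either operation. For
$n\ge12$, Theorem~\ref{thm:sp} shows that every set about $C_0q$ times
larger grows by a factor $\gg q^{(n-2)/3}$. For comparison,
quasirandomness of $SL_n(\F)$~\cite{Gow,BNP} gives
$|AA|\gg\min\{q^{n^2-1},q|A|/\delta\}$. That bound is stronger for
much denser sets, but at this size it gives a factor of order $q$.

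Finally, for three different sets we improve~\eqref{eq:XG} as follows.
The case $n=2$ is the conjecture from~\cite{MPW}.

\begin{theorem}\label{thm:three}
Let $n\ge1$ and $A,B,C\subset M_n(\F)$. Then
$$
|A+BC|\ge\frac12\min\Bigl\{q^{n^2},\ \frac{|A||B||C|}{q^{2n^2-n}}\Bigr\}.
$$
If $C\subset GL_n(\F)$, the same bound holds for $|(A+B)C|$.
\end{theorem}

The resulting condition $|A||B||C|\gg q^{3n^2-n}$ is optimal for both
expressions. To see this, let $q$ be prime, let $X\subset\F$ be an
interval of length $o(q)$, and let $A=\{a:a_{11}\in X\}$. For $A+BC$,
take $C=M_n(\F)$ and let $B$ consist of the matrices with zero first
row. For $(A+B)C$, take $B=A$ and $C=\{c\in GL_n(\F):ce_1=e_1\}$.

Our starting point is the method of Garaev~\cite{Gar}: one counts
solutions with additive characters, and combines a bilinear estimate
with Parseval's identity. This gives Theorem~\ref{thm:three}, and so
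$\kappa=n/3$. To reach $n-2$ we must use that the three sets are
equal. We sort the frequencies by rank and control those of rank one
by fixing rows and columns. The principle that such restrictions
govern the low rank Fourier weight comes from Khot, Minzer and
Safra~\cite{KMS} and Ellis, Kindler and Lifshitz~\cite{EKL};
Lemma~\ref{lem:level} is an elementary inequality of their type with
the dependence on $q$ that we need. Eberhard~\cite{Eb} and Keevash,
Lifshitz and Minzer~\cite{KLM} treated the lowest level separately to
pass the spectral bound for product-free sets in alternating groups.
The greedy decomposition we use is in the spirit of the spread
approximations of Kupavskii and Zakharov~\cite{KZ}. The proofs below
do not depend on results from these papers.

\section{Proof of Theorem~\ref{thm:main}}

Put $M=M_n(\F)$ and $N=q^{n^2}$. Fix a nontrivial additive character
$\psi$ of $\F$, and write $\langle\xi,a\rangle=\tr(\xi^Ta)$ for
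matrices of the same shape. The symbols $\E$ and $\PP$ refer to
independent uniform elements of the sets concerned. If $S$ has density
$\sigma$ in a space of rectangular matrices, we put
$$
\widehat S(\xi)=\E_{a\in S}\,\psi(\langle\xi,a\rangle),
\qquad\text{so that}\qquad
|\widehat S(\xi)|\le1,\quad \sum_\xi|\widehat S(\xi)|^2=\frac1\sigma.
$$
We use the classical bilinear estimate
\begin{equation}\label{eq:bil}
\Bigl|\sum_{x,y\in\F^d}f(x)f'(y)\psi(x\cdot y)\Bigr|^2
\le q^d\sum_x|f(x)|^2\sum_y|f'(y)|^2,
\end{equation}
which follows from the Cauchy--Schwarz inequality and Parseval's
identity.

Let $A,B,C\subset M$ have densities $\alpha,\beta,\gamma$. Define
$$
T(\xi)=\E_{b\in B,\,c\in C}\,\psi(\langle\xi,bc\rangle),\qquad
\Delta(A,B,C)=\sum_{\xi\ne0}|\widehat A(\xi)|^2|T(\xi)|^2.
$$
By Parseval's identity, $N\sum_z\PP(a+bc=z)^2=1+\Delta(A,B,C)$. Hence
for every $D\subset M$,
\begin{equation}\label{eq:CS}
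\PP(a+bc\in D)^2\le\bigl(1+\Delta(A,B,C)\bigr)\frac{|D|}{N}.
\end{equation}
A frequency of rank $r\ge1$ can be written as $\xi=UV^T$, where $U$
and $V$ are $n\times r$ matrices of rank $r$. Then
\begin{equation}\label{eq:T}
T(\xi)=\E\,\psi(\langle b^TU,cV\rangle)
=\sum_{Y}\PP(cV=Y)\,\widehat B(UY^T).
\end{equation}
The maps $b\mapsto b^TU$ and $c\mapsto cV$ send $M$ linearly onto
$\F^{n\times r}$. So~\eqref{eq:bil} gives
\begin{equation}\label{eq:Tbound}
|T(\xi)|^2\le q^{rn}\sum_X\PP(b^TU=X)^2\sum_Y\PP(cV=Y)^2
\le\frac{q^{-rn}}{\beta\gamma},
\end{equation}
and in particular
\begin{equation}\label{eq:basic}
\Delta(A,B,C)\le\frac{q^{-n}}{\alpha\beta\gamma}.
\end{equation}

Theorems~\ref{thm:main} and~\ref{thm:sp} will follow from the next
statement. Note that transposing all elements of $A$ does not change
$|A+AA|$, $|A+A|$ or $|AA|$.

\begin{proposition}
Let $n\ge3$, $A\subset M$ and $\delta=q^{n^2-n+2}/|A|$. Put
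$\eta=q\delta$; if $n=3$ or $n\ge12$, one may instead put
$\eta=\delta^{3/4}$. Suppose that $\eta\le12^{-3}$. Then, after
transposing $A$ if necessary, there are sets $B,C\subset A$ with
$|C|\ge|A|/24$ such that
$$
\Delta(gB,B,C)\ll\eta\qquad\text{for every } g\in GL_n(\F).
$$
\end{proposition}

Theorem~\ref{thm:main} is trivial if $\eta>12^{-3}$. Otherwise take
$g$ to be the identity and $D=A+AA$ in~\eqref{eq:CS}, which gives
$|A+AA|\ge N/(1+O(\eta))$. It remains to prove the Proposition.

In a space of rectangular matrices, a \emph{column slice} is a set
$\{a:av=w\}$ with $v\ne0$, and a \emph{row slice} is a set
$\{a:a^Tu=x\}$ with $u\ne0$. For a set $S$ of density $\sigma$ put
$$
\Lambda(S)=\frac1\sigma\max_{\Pi}\frac{|S\cap\Pi|}{|\Pi|},
\qquad W(S)=\sum_{\rk\xi=1}|\widehat S(\xi)|^2,
$$
where $\Pi$ runs over the slices of both kinds. Both quantities are
invariant under transposition, and $1\le\Lambda(S)\le1/\sigma$.

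For $S\subset M$ and nonzero vectors $u,v$ we also put
$$
R_S(u)=\sum_{y\ne0}|\widehat S(uy^T)|^2,\qquad
K_S(v)=\sum_{x\ne0}|\widehat S(xv^T)|^2.
$$
These depend only on the lines $[u]$ and $[v]$, and
$\sum_{[u]}R_S(u)=\sum_{[v]}K_S(v)=W(S)$. Moreover,
\begin{equation}\label{eq:column}
\begin{gathered}
\PP_{a\in S}(av=w)\le q^{-n}\Lambda(S),\\
1+K_S(v)=q^n\sum_w\PP_{a\in S}(av=w)^2\le\Lambda(S),
\end{gathered}
\end{equation}
and the same holds for rows. We shall often use that each pair of
lines $[u],[v]$ corresponds to $q-1$ matrices $uv^T$ of rank one.

\begin{lemma}\label{lem:level}
If $S$ has density $\sigma$ in a space of rectangular matrices, then
$$
W(S)\le2\Lambda(S)+2q\sigma^{-1/2}.
$$
\end{lemma}

\begin{proof}
Write $W=W(S)$, $\Lambda=\Lambda(S)$ and
$$
F(a)=\sum_{\rk\xi=1}\overline{\widehat S(\xi)}\,\psi(\langle\xi,a\rangle).
$$
Then $\E_SF=W$. Let $F_\ell$ be the part of this sum in which $\xi$
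has column space $\ell$. Let $F^{\ell'}$ be the part in which $\xi$
has row space $\ell'$, and let $F_\ell^{\ell'}$ be the part in which
both hold. All these functions are real, and
$$
F^2=\sum_\ell (F_\ell)^2+\sum_{\ell'}(F^{\ell'})^2
-\sum_{\ell,\ell'}(F_\ell^{\ell'})^2+Q,
$$
where $Q$ collects the pairs $\xi,\xi'$ with different column spaces
and different row spaces.

Let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure
on the whole space. If $\ell=[u]$, then $F_\ell(a)$ depends only on
$a^Tu$, so $\E_S(F_\ell)^2\le\Lambda\|F_\ell\|^2$. Therefore the first
sum has mean at most $\Lambda W$ on $S$, and so does the second.

For each pair occurring in $Q$, the matrix $\xi+\xi'$ has rank two.
Given this sum, the pair is determined by the column spaces of $\xi$
and $\xi'$, which are distinct lines in a fixed plane. So each sum
arises from at most $q(q+1)$ ordered pairs, and the Cauchy--Schwarz
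inequality gives $\|Q\|^2\le q(q+1)W^2$. Since
$|\E_SQ|\le\sigma^{-1/2}\|Q\|$, we obtain
$$
W^2\le\E_SF^2\le2\Lambda W+2q\sigma^{-1/2}W.
$$
This proves the lemma.
\end{proof}

In the next three lemmas $S\subset M$ has density $\sigma$, and
$g\in GL_n(\F)$ is arbitrary. We write
$$
\Lambda=\Lambda(S),\qquad W=W(S),\qquad\varepsilon=q^{2-n}/\sigma,
$$
and assume that $\varepsilon\le1$.

\begin{lemma}\label{lem:whole}
Let $\Delta_1$ be the contribution of the frequencies of rank one to
$\Delta(gS,S,S)$. Then
$$
\Delta(gS,S,S)-\Delta_1\ll\varepsilon^2+\varepsilon q^{-n}(\Lambda+W)^2
$$
and
$$
\Delta_1\ll\min\bigl\{q^{-n}W\Lambda^2,\ q^{1-n}(1+W)^2\bigr\}.
$$
\end{lemma}

\begin{proof}
The weights $|\widehat{gS}(\xi)|^2=|\widehat S(g^T\xi)|^2$ are at most
$1$. Their total is $1/\sigma$, and their total over rank one is $W$.
By~\eqref{eq:Tbound} and~\eqref{eq:column},
$$
|T(uv^T)|^2\le q^{-n}(1+R_S(u))(1+K_S(v)).
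$$
This is at most $q^{-n}\Lambda^2$, which gives the first bound for
$\Delta_1$. It is also at most $q^{-n}(1+2W+R_S(u)K_S(v))$. Hence
$$
\Delta_1\le q^{-n}\bigl(W(1+2W)+(q-1)W^2\bigr),
$$
which gives the second. By~\eqref{eq:Tbound}, the frequencies of rank
at least three contribute at most $q^{-3n}\sigma^{-3}\le\varepsilon^2$.

Now let $\xi=UV^T$ have rank two. Fourier inversion in~\eqref{eq:T}
gives
\begin{equation}\label{eq:ranktwo}
T(\xi)=q^{-2n}\sum_{X,Y\in\F^{n\times2}}
\widehat S(UY^T)\,\widehat S(XV^T)\,\psi(-\langle X,Y\rangle).
\end{equation}
Consider the part of this sum with $\rk Y\le1$ and $X$ unrestricted.
Summing over $X$ first, we see that its modulus is at most
$$
\PP(\rk cV\le1)\le(q+1)q^{-n}\Lambda.
$$
Indeed, if $\rk cV\le 1$, then $c$ annihilates one of the $q+1$ lines
in the column space of $V$. The part with $\rk X\le1$ and $Y$
unrestricted satisfies the same bound. There are at most $(q+1)q^n$
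matrices of rank at most one in $\F^{n\times2}$. So, by the
Cauchy--Schwarz inequality, the part in which both ranks are at most
one has modulus at most $(q+1)q^{-n}(1+W)$.

Apply~\eqref{eq:bil} to the part of~\eqref{eq:ranktwo} in which both
ranks are two. By inclusion and exclusion,
$$
|T(\xi)|^2\ll q^{2-2n}(\Lambda+W)^2
+q^{-2n}\sum_{\rk Y=2}|\widehat S(UY^T)|^2\sum_{\rk X=2}|\widehat S(XV^T)|^2.
$$
The sum over $Y$ depends only on the column space of $\xi$, and its
total over all planes is at most $1/\sigma$. The same is true of the
sum over $X$ and the row space. At most $q^4$ matrices $\xi$ have a
given pair of planes as their column and row spaces. Hence the
frequencies of rank two contribute
$$
\ll\frac{q^{2-2n}(\Lambda+W)^2}{\sigma}+\frac{q^{4-2n}}{\sigma^2}
=\varepsilon q^{-n}(\Lambda+W)^2+\varepsilon^2,
$$
as required.
\end{proof}

When $\Lambda$ is large, we take both the summand and the left factor
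from the slice in which $S$ is densest.

\begin{lemma}\label{lem:slice}
Suppose that the maximum defining $\Lambda$ is attained at the column
slice $\{a:av_0=w_0\}$. Put
$$
B=\{b\in S:bv_0=w_0\},\qquad C=\{c\in S:cv_0\notin\F v_0\}.
$$
Then $|C|\ge|S|/2$ and
$$
\Delta(gB,B,C)\ll\varepsilon\Bigl(1+\frac W\Lambda\Bigr)
+\frac{\varepsilon^2q^{n-2}}{\Lambda^2}.
$$
\end{lemma}

\begin{proof}
After a conjugation we may assume that $v_0=e_1$. Let $\sigma'$ be the
density of $S\setminus C$. By~\eqref{eq:column},
\begin{equation}\label{eq:prune}
\sigma'/\sigma\le q^{1-n}\Lambda\le\varepsilon/q\le1/2.
\end{equation}
Thus $|C|\ge|S|/2$ and $\Lambda(C)\le2\Lambda$. By Parseval's
identity,
$$
\sum_\xi\Bigl|\widehat S(\xi)-\frac{|C|}{|S|}\widehat C(\xi)\Bigr|^2
=\frac{\sigma'}{\sigma^2}\le\frac{q^{1-n}\Lambda}{\sigma}\le\Lambda,
$$
so $W(C)\ll W+\Lambda$.

Deleting the common first column turns $B$ into a set
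$B'\subset\F^{n\times(n-1)}$ of density $\beta=\sigma\Lambda$. Put
$\omega=|\widehat{B'}|^2$, so that $\sum_\zeta\omega(\zeta)=1/\beta$.
Write a frequency as $\xi=(y\,|\,\zeta)$, where $y$ is its first
column. Its weight in $\Delta(gB,B,C)$ is
$$
|\widehat{gB}(\xi)|^2=\omega(g^T\zeta).
$$
Let $\pi$ denote deletion of the first row of a vector or matrix. If
$\xi=UV^T$ has rank $r$, then by~\eqref{eq:T},
\begin{equation}\label{eq:cond}
|T(\xi)|\le\sum_{Z\in\F^{(n-1)\times r}}\PP(\pi cV=Z)\,\omega(UZ^T)^{1/2},
\end{equation}
and each probability here is at most $2q^{r(1-n)}/\sigma$.

\emph{Rank one.} Put $\rho(u)=\sum_{z\ne0}\omega(uz^T)$, so that
$\sum_{[u]}\rho(u)\le1/\beta$. Since $\pi$ is $q$-to-one on vectors,
\eqref{eq:column} gives
$$
\sum_z\PP(\pi cv=z)^2\le q^{1-n}(1+K_C(v)).
$$
Separating the term $Z=0$ in~\eqref{eq:cond}, we get
$$
|T(uv^T)|^2\ll\PP(\pi cv=0)^2+q^{1-n}(1+K_C(v))\rho(u).
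$$
For $v=e_1$ the first term vanishes by the choice of $C$, and
$1+K_C(e_1)\le2\Lambda$. So the frequencies $ue_1^T$ contribute
$\ll q^{2-n}\Lambda/\beta$.

The other frequencies of rank one have total weight at most $q/\beta$,
because $\zeta$ then has rank one and leaves $q$ choices for $y$. For
these we use $\PP(\pi cv=0)\le2q^{1-n}\Lambda$, and in the term
containing $K_C(v)\rho(u)$ we bound the weight by $1$. Their
contribution is
$$
\ll\frac{q^{3-2n}\Lambda^2}{\beta}+\frac{q^{2-n}}{\beta^2}
+\frac{q^{2-n}W(C)}{\beta}.
$$
By~\eqref{eq:prune}, the total contribution of rank one is therefore
\begin{equation}\label{eq:total}
\ll\frac{q^{2-n}(\Lambda+W)}{\beta}+\frac{q^{2-n}}{\beta^2}.
\end{equation}

\emph{Rank $r\ge2$.} By~\eqref{eq:cond} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:high}
|T(\xi)|^2\le\frac{2q^{r(1-n)}}{\sigma}\sum_Z\omega(UZ^T),
\end{equation}
where $Z$ runs over the values taken by $\pi cV$. The map
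$Z\mapsto UZ^T$ is injective. Fix $\zeta\ne0$, and let $E$ be its
column space.

If $y\in E$, then $r=\dim E$. There are $q^r$ such $y$, and for each
of them the sum in~\eqref{eq:high} is at most $1/\beta$.

If $y\notin E$, then $r=\dim E+1$. We may take $U=(y\,|\,U_0)$, where
the columns of $U_0$ form a basis of $E$. The first column of $V$ is
then $e_1$. By the choice of $C$, every $Z$ in~\eqref{eq:high} has
nonzero first column. Thus the columns of $UZ^T$, together with $E$,
span $E+\F y$. A given matrix therefore occurs as $UZ^T$ for at most
$q^r$ vectors $y$.

In both cases the sum of $|T(\xi)|^2$ over $y$ is at most
$$
\frac{2q^{r(2-n)}}{\sigma\beta}\le\frac{2q^{4-2n}}{\sigma\beta}.
$$
Summing over $\zeta$ with the weights $\omega(g^T\zeta)$, we find that
the ranks $r\ge2$ contribute $\ll\varepsilon q^{2-n}/\beta^2$. This is
absorbed by~\eqref{eq:total}. The lemma follows on substituting
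$\beta=q^{2-n}\Lambda/\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $\varepsilon\le\theta\le1$, and suppose that
$$
W\ll\Lambda+q^{(n-1)/2}\theta^{1/2}.
$$
Then, after transposing $S$ if necessary, there are $B,C\subset S$
with $|C|\ge|S|/2$ such that $\Delta(gB,B,C)\ll\theta$ for all
$g\in GL_n(\F)$.
\end{lemma}

\begin{proof}
Put $H=q^{(n-1)/2}\theta^{1/2}$. If $\Lambda<H$, then $1+W\ll H$. Take
$B=C=S$. Lemma~\ref{lem:whole} gives
$$
\Delta(gS,S,S)\ll\varepsilon^2+q^{1-n}H^2\ll\theta.
$$
If $\Lambda\ge H$, then $W\ll\Lambda$. After transposing if necessary,
Lemma~\ref{lem:slice} applies and gives
$\Delta(gB,B,C)\ll\varepsilon+\varepsilon^2/(q\theta)\ll\theta$.
\end{proof}

\begin{proof}[Proof of the Proposition]
Let $\alpha$ be the density of $A$, and put
$$
L=q\alpha^{-1/2}=q^{n/2}\delta^{1/2}.
$$
By Lemma~\ref{lem:level}, $W(A)\ll\Lambda(A)+L$. So
Lemma~\ref{lem:combine} with $S=A$ and $\theta=q\delta$ proves the
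Proposition for $\eta=q\delta$. If $n=3$, then~\eqref{eq:basic} gives
$\Delta(gA,A,A)\le\delta^3$, which also suffices.

Now let $n\ge12$ and $\eta=\delta^{3/4}$. Then $12\delta\le\eta\le1$.
If $\Lambda(A)\ge L$, we have $W(A)\ll\Lambda(A)$, and
Lemma~\ref{lem:combine} applies with $\theta=\eta$. We may therefore
assume that $\Lambda(A)<L$. Every $S\subset A$ with $|S|\ge|A|/12$
then satisfies
\begin{equation}\label{eq:subsets}
\varepsilon\le12\delta,\qquad\Lambda(S)\ll L,\qquad W(S)\ll L.
\end{equation}
For such a set, Lemma~\ref{lem:whole} gives
\begin{equation}\label{eq:reduce}
\Delta(gS,S,S)\ll\Delta_1+\delta^2.
\end{equation}

We decompose $A$ using the thresholds $\beta_1=\alpha L^{1/2}$ and
$\beta_2=q\beta_1^{1/2}$. They are chosen so that
\begin{equation}\label{eq:thresholds}
\beta_2/\beta_1=q\beta_1^{-1/2}=q^2/\beta_2=L^{3/4}.
\end{equation}
As long as the remaining part of $A$ has density at least $\beta_1$ in
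some slice, remove its intersection with that slice. Let $A_0$ be what
is left. If $|A_0|\ge|A|/2$, take $S=A_0$. Then
$\Lambda(S)\le2L^{1/2}$, so Lemma~\ref{lem:whole} gives
$\Delta_1\ll q^{-n}L^2=\delta$. By~\eqref{eq:reduce}, the choice
$B=C=S$ works.

Otherwise the removed sets cover at least half of $A$. Let $P$ be one
of them. By a translation and a change of basis, identify its slice
with the space of $n\times(n-1)$ or $(n-1)\times n$ matrices. Repeat
the removal process for $P$ inside this space, now with threshold
$\beta_2$. If at least half of $P$ is left, keep the remainder as a
single piece. If not, keep the sets removed from $P$ as separate
pieces. The pieces kept are disjoint and cover at least a quarter of
$A$. They are of four kinds.
\begin{enumerate}
\item[(i)] The piece has density at least $\beta_1/2$ in a slice of
$M$, and density less than $\beta_2$ in every slice of that slice.
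\item[(ii)] The piece lies in a set $\{a:av=w,\ a^Tu=x\}$ with
$u,v\ne0$, and has density at least $\beta_2$ there.
\item[(iii)] The piece lies in a set $\{a:av=w,\ av'=w'\}$ with $v,v'$
linearly independent, and has density at least $\beta_2$ there.
\item[(iv)] The piece is the transpose of a piece as in (iii).
\end{enumerate}
Group (i) and (ii) together. In one of the three resulting classes the
pieces $P_i$ have a union $S$ with $|S|\ge|A|/12$. After transposing
$A$ if necessary, this class is not (iv). Put $p_i=|P_i|/|S|$, so that
$\widehat S=\sum_ip_i\widehat{P_i}$.

\emph{Case 1: the pieces are of kinds (i) and (ii).} We regard all
Fourier transforms as functions on the matrices of rank one, with the
$\ell^2$ norm $\|\cdot\|_2$. Each $P_i$ comes with a column condition
$av_i=w_i$, a row condition $a^Tu_i=x_i$, or both. Let $f_i$ agree
with $\widehat{P_i}$ on the matrices $yv_i^T$ and vanish elsewhere.
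Define $f_i'$ in the same way using the matrices $u_iy^T$. If a
condition is absent, the corresponding function is zero. Put
$h_i=\widehat{P_i}-f_i-f_i'$.

For a piece of kind (i), every frequency of rank one of its slice is
induced by exactly $q$ matrices of rank one in $M$. These matrices are
precisely the ones not assigned to $f_i$ or $f_i'$. Applying
Lemma~\ref{lem:level} inside the slice, we get
$$
\|h_i\|_2^2\ll q\bigl(\beta_2/\beta_1+q\beta_1^{-1/2}\bigr)\ll qL^{3/4}.
$$
For a piece of kind (ii), the frequencies of the ambient affine space
form the space $(\F^n/\F u_i)\otimes(\F^n/\F v_i)$. Each nonzero one
is induced by at most $q^2$ matrices of rank one. Among the matrices
of rank one inducing the zero frequency, $h_i$ is nonzero only at the
multiples of $u_iv_i^T$, where it has modulus one. So by Parseval's
identity,
$$
\|h_i\|_2^2\le q^2/\beta_2+q\ll qL^{3/4}.
$$

Choose one nonzero vector $v$ on each line. Let $m(v,w)$ be the sum of
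the $p_i$ over the pieces whose column condition is equivalent to
$av=w$. Then $\sum_{v,w}m(v,w)\le1$, and
$m(v,w)\le q^{-n}\Lambda(S)$ by~\eqref{eq:column}. Since
$\sum_ip_if_i(yv^T)=\sum_wm(v,w)\psi(y\cdot w)$, we have
$$
\Bigl\|\sum_ip_if_i\Bigr\|_2^2\le q^n\sum_{v,w}m(v,w)^2\le\Lambda(S).
$$
The same bound holds for $\sum_ip_if_i'$. The triangle inequality now
gives
$$
W(S)=\|\widehat S\|_2^2\ll\Lambda(S)+qL^{3/4}.
$$
Since $n\ge12$, we have
$$
qL^{3/4}=q^{1+3n/8}\delta^{3/8}\le q^{(n-1)/2}\eta^{1/2}.
$$
So Lemma~\ref{lem:combine} applies to $S$ with $\theta=\eta$.

\emph{Case 2: the pieces are of kind (iii).} We take $B=C=S$. Let
$E_i$ be the plane on which the matrices of $P_i$ are prescribed, and
put
$$
\rho(u)=\sum_ip_i\sum_{x\notin E_i}|\widehat{P_i}(ux^T)|^2.
$$
Every nonzero element of $\F^n\otimes(\F^n/E_i)$ is induced by at most
$q^2$ matrices of rank one. Hence
$\sum_{[u]}\rho(u)\le q^2/\beta_2=L^{3/4}$. By~\eqref{eq:T},
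$$
T(uv^T)=\sum_ip_i\sum_x\PP(cv=x)\,\widehat{P_i}(ux^T).
$$
Estimate the terms with $x\in E_i$ by~\eqref{eq:column}, and the
others by the Cauchy--Schwarz inequality. This gives
$$
|T(uv^T)|^2\ll q^{4-2n}\Lambda(S)^2+q^{-n}(1+K_S(v))\rho(u).
$$
The weights in $\Delta_1$ are at most $1$ and have total $W(S)$. So
by~\eqref{eq:subsets},
$$
\Delta_1\ll q^{4-2n}L^3+q^{1-n}L^{7/4}
=q^{4-n/2}\delta^{3/2}+q^{1-n/8}\delta^{7/8}\ll\eta.
$$
Together with~\eqref{eq:reduce}, this completes the proof of the
Proposition, and hence of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sp}}

As in~\cite{Gar}, we compare a family of obvious solutions with an
upper bound from character sums. Take $C_0=12^4$, so that the
Proposition applies, and let $B,C$ be the sets it provides. The
distribution $\nu(z)=\PP_{b\in B,\,c\in C}(bc=z)$ is supported on
$AA$. Hence
$$
\PP\Bigl(\nu(bc)<\frac1{2|AA|}\Bigr)\le\frac12.
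$$
So there is $g\in B$ for which the set
$$
C'=\Bigl\{c\in C:\ \nu(gc)\ge\frac1{2|AA|}\Bigr\}
$$
has at least $|C|/2\gg|A|$ elements. The matrix $g$ is invertible, so
$|gC'|=|C'|$.

If $a\in B$ and $bc\in gC'$, then $ga+bc\in g(A+A)$. Therefore
$$
\PP_{a,b\in B,\,c\in C}\bigl(ga+bc\in g(A+A)\bigr)
\ge\sum_{z\in gC'}\nu(z)\gg\frac{|A|}{|AA|}.
$$
On the other hand, $\Delta(gB,B,C)\ll1$. Applying~\eqref{eq:CS} with
$D=g(A+A)$, we obtain
$$
\frac{|A|^2}{|AA|^2}\ll\frac{|A+A|}{N},
$$
which is the required inequality.

\section{Proof of Theorem~\ref{thm:three}}

Let $\alpha,\beta,\gamma$ be the densities of $A,B,C$.
By~\eqref{eq:CS} and~\eqref{eq:basic},
$$
|A+BC|\ge\frac{N}{1+q^{-n}/(\alpha\beta\gamma)}
\ge\frac N2\min\{1,\ q^n\alpha\beta\gamma\}.
$$
This is the first assertion.

Now let $C\subset GL_n(\F)$. The distribution of $(a+b)c$ has Fourier
coefficients
$$
\Phi(\xi)=\E_{c\in C}\,\widehat A(\xi c^T)\widehat B(\xi c^T).
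$$
If $\xi\ne0$, the linear map $c\mapsto\xi c^T$ takes at least $q^n$
values on $M$. So on $C$ it takes each value with probability at most
$q^{-n}/\gamma$, and hence
$\E_c|\widehat A(\xi c^T)|^2\le q^{-n}/(\alpha\gamma)$. For each
$c\in C$ the map $\xi\mapsto\xi c^T$ is a bijection. By the
Cauchy--Schwarz inequality,
$$
\sum_{\xi\ne0}|\Phi(\xi)|^2
\le\frac{q^{-n}}{\alpha\gamma}\,\E_c\sum_\xi|\widehat B(\xi c^T)|^2
=\frac{q^{-n}}{\alpha\beta\gamma}.
$$
The argument that gave~\eqref{eq:CS} now yields the same lower bound
for $|(A+B)C|$.

\end{document}
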